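\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainth}{Theorem}
\newtheorem*{maincoro}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Lyapunov exponents near a H\'enon map]
{Lyapunov exponents of quadratic endomorphisms near a H\'enon map: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi and Okuyama determined the asymptotics of the Lyapunov exponent of
regular quadratic polynomial endomorphisms of $\bC^2$ that degenerate to a
H\'enon map. We give a short proof of their theorem. In a suitable chart meeting
the line at infinity, the operation of taking preimages extends holomorphically
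to the degenerate parameter, where it is explicit. The proof also yields their
limit formula at the exceptional parameters which they exclude. We then recover
their results on the bifurcation locus and on the individual exponents.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the theorem of Bianchi and Okuyama \cite{BO}
on the growth of the Lyapunov exponent along a degeneration to a H\'enon map.
For an arbitrary meromorphic family of endomorphisms of $\bP^k$, Favre
\cite{Favre} found the leading term of the exponent at a pole and asked how
regular the error term is. In dimension one, this term is continuous for
polynomials \cite{FG} and can be unbounded for rational functions \cite{DO}. In
any dimension, it is bounded effectively in \cite{IJM} for families defined over
a number field. For the theorem of \cite{BO}, the only earlier proof we know is
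the original one.

We begin with the setting. Fix $c\in\bC^*$ and $p(w)=w^2+c_1w+c_2$. Let
$g,h\in\bC[z,w]$ have degree at most $2$, let $G$ and $H$ be their respective
coefficients of $z^2$, and assume $G\neq0$. Such pairs $(g,h)$ are parametrized
by their coefficients. The maps
\[
 f_t(z,w)=\bigl(w+t\,g(z,w),\ cz+p(w)+t\,h(z,w)\bigr)
\]
tend to the H\'enon map $f_0$ as $t\to0$. For small $t\neq0$, locally uniformly
in $(g,h)$, the quadratic parts of $g$ and $w^2+th$ have no common zero on
$\bP^1$, so $f_t$ extends to a holomorphic endomorphism of $\bP^2$ of
topological degree $4$. Its measure of maximal entropy $\mu=\mu_{f_t}$ is
invariant, has compact support in $\bC^2$, and satisfies
\begin{equation}\label{eq:mu}
 f_t^*\mu=4\mu
 \qquad\text{and}\qquad
 \mu=\lim_{n\to\infty}4^{-n}(f_t^n)^*\Omega\quad\text{weakly}
\end{equation}
for every smooth probability measure $\Omega$ on $\bP^2$; see
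\cite[Chapter 1]{DS10}. Let $\chi_1(f_t)\ge\chi_2(f_t)$ be the Lyapunov
exponents of $\mu$, and let
\[
 L(f_t):=\chi_1(f_t)+\chi_2(f_t)=\int\log|\det Df_t|\,d\mu .
\]

\subsection{Asymptotics of the Lyapunov exponent}
By \cite[Theorem C]{Favre}, the ratio $L(f_t)/\log|t|^{-1}$ tends, as $t\to0$,
to the non-archimedean Lyapunov exponent $\alpha$ of the family. Following
\cite{BO}, we call $(g,h)$ \emph{exceptional} if $|H/G|=|c|$. Set
\[
 E(t,g,h):=L(f_t)-\frac12\log|t|^{-1}\quad(t\neq0),
 \qquad
 E(0,g,h):=\log\frac{4\max\{|c|,|H/G|\}^{1/2}}{|G|^{1/2}} .
\]

\begin{mainth}\label{th:main}
{\rm(i)} As $t\to0$, we have $E(t,g,h)\to E(0,g,h)$ locally uniformly on the
space of all pairs $(g,h)$. In particular, $\alpha=1/2$ for every $(g,h)$, and
for any $(g_0,h_0)$ and $\beta\in(0,1)$,
\begin{equation}\label{eq:bounds}
 \log\frac{4(1-\beta)\bigl||H/G|-|c|\bigr|^{1/2}}{|G|^{1/2}}
 \le L(f_t)-\frac12\log|t|^{-1}\le
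 \log\frac{4(1+\beta)\bigl(|H/G|+|c|\bigr)^{1/2}}{|G|^{1/2}}
\end{equation}
whenever $t\neq0$ and $(t,g,h)$ is sufficiently close to $(0,g_0,h_0)$.

{\rm(ii)} If $(g_0,h_0)$ is non-exceptional, then $E$ is pluriharmonic near
$(0,g_0,h_0)$. In particular, $t\mapsto E(t,g_0,h_0)$ is harmonic on a full
neighbourhood of $t=0$.
\end{mainth}

This contains \cite[Theorem 1]{BO}, where the limit is obtained for
non-exceptional pairs. The convergence at exceptional pairs appears to be new.
At such a pair the left side of \eqref{eq:bounds} is $-\infty$, so the equality
$\alpha=1/2$ needs more than \eqref{eq:bounds}.

Our proof rests on one observation: in a suitable chart, the product of the
normalized Jacobian over the $n$-th preimages of a point is holomorphic in
$\sqrt t$ across $0$, and at $t=0$ it is a power of a binomial. Favre's theorem
serves only to identify $\alpha$. Otherwise we use just the basic properties of
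$\mu$ recalled above and elementary complex analysis.

Several ideas come from earlier work. The scales $|z|\approx|Gt|^{-1}$ and
$|w|\lesssim|Gt|^{-1/2}$, and the backward invariant region they define, are
those of \cite[Lemma 2.1]{BO}, which builds on \cite[Lemma 5.2]{Duj}. The skew
product that appears at $t=0$ is of the kind studied in \cite{AB}; this link is
discussed in \cite[Section 4]{BO}. Averaging plurisubharmonic functions over
preimages is the method of Dinh and Sibony \cite{DS03}, which Pham \cite{Pham}
applied to the continuity and pluriharmonicity of $L$ in non-degenerate
families. Products of the Jacobian over preimages are used in \cite{IJM}.
Finally, our lower bound at exceptional pairs was suggested by the formula of
Bedford and Jonsson \cite[Theorem 3.2]{BJ}, which bounds $L$ from below in terms
of the dynamics on the line at infinity. None of these results is needed below.

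\subsection{The bifurcation locus near a H\'enon map}
The bifurcation locus of a holomorphic family of endomorphisms of $\bP^2$ is the
support of $dd^cL$; see \cite{BBD} for its dynamical meaning. Write $f_{t,G,H}$
for the map $f_t$ associated with $(g,h)=(Gz^2,Hz^2)$, where
$(t,G,H)\in\bD^*\times\bC^*\times\bC$. Theorem \ref{th:main} gives
\cite[Theorem 2]{BO} and its corollary in the following form.

\begin{mainth}\label{th:bif}
The closure in $\bD\times\bC^*\times\bC$ of the bifurcation locus of
$(f_{t,G,H})$ meets $\{t=0\}$ exactly along $\{|H/G|=|c|\}$.
\end{mainth}

\begin{maincoro}
The H\'enon map $f_0$ is a limit, in the space of coefficients, of maps in the
bifurcation locus of the family of all quadratic holomorphic endomorphisms of
$\bP^2$.
\end{maincoro}

\subsection{The individual exponents}
The same chart also gives \cite[Theorem 3]{BO}. Like the original proof, ours
uses an invariant cone. It needs neither the approximation by periodic points of
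\cite{BDM} nor the holomorphic motions of \cite{BBD}.

\begin{mainth}\label{th:indiv}
Let $(g,h)$ be non-exceptional. Then $\chi_1(f_t)-\frac12\log|t|^{-1}$ and
$\chi_2(f_t)$ extend to harmonic functions of $t$ near $0$, whose values at $0$
are $E(0,g,h)-\log2$ and $\log2$, respectively.
\end{mainth}

\subsection{Organization of the article}
Section \ref{sec:key} introduces the chart and describes preimages in it.
Theorem \ref{th:main} is proved in Section \ref{sec:main}, which ends with a
comparison with \cite{BO}. Sections \ref{sec:bif} and \ref{sec:indiv} deal with
Theorems \ref{th:bif} and \ref{th:indiv}.

\section{A key lemma}\label{sec:key}

Fix $(g_0,h_0)$. Put $a:=H/G$, and let $a_0$ be its value at $(g_0,h_0)$. We
substitute $t=s^2/G$ and let $\lambda:=(s,g,h)$ vary near
$\lambda_0:=(0,g_0,h_0)$. For $s\neq0$, we study $f:=f_t$ in the affine chart
\[
 (x,y):=\Bigl(\frac1{s^2z},\frac{w}{sz}\Bigr)
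\]
of $\bP^2$, in which the line at infinity is $\{x=0\}$. With
$M:=(1+2|c|+|a_0|)^{1/2}$ and $\eps\in(0,1/2)$, set
\[
 B:=\{|x|\le2,\ |y|\le M\}
 \qquad\text{and}\qquad
 A:=B\cap\{e^{-\eps}\le|x|\le e^{\eps}\}.
\]
All estimates $O(s)$ below are uniform on $B$ and in $\lambda$ near $\lambda_0$.

For $i+j\le2$, the monomial $s^4x^2z^iw^j=s^{4-2i-j}x^{2-i-j}y^j$ equals $1$ if
$(i,j)=(2,0)$ and is divisible by $s$ otherwise. Hence
\[
 P:=s^2x^2(w+tg)=1+O(s),\qquad
 Q:=s^2x^2\bigl(cz+p(w)+th\bigr)=y^2+cx+a+O(s)
\]
are polynomials in $(s,x,y)$ with coefficients holomorphic in $(g,h)$. In our
chart, $f=\bigl(x^2/P,\,Q/(sP)\bigr)$. So the equation $f(x,y)=(u,v)$ reads
\begin{equation}\label{eq:pre}
 F_\lambda(x,y)=(u,sv),\qquad\text{where}\quad
 F_\lambda:=\Bigl(\frac{x^2}{P},\frac QP\Bigr)=(x^2,\ y^2+cx+a)+O(s),
\end{equation}
and in this form it makes sense for $s=0$ too. The first row of $DF_\lambda$ is
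divisible by $x$, so the normalized Jacobian
\[
 \Delta_\lambda:=\frac Px\det DF_\lambda=4y+O(s)
\]
is holomorphic in $(\lambda,x,y)$ near $\{\lambda_0\}\times B$.

For $q=(u,v)\in B$, let $S_\lambda(q)$ be the set of solutions of \eqref{eq:pre}
in $B$, counted with multiplicity. Define $R_0(\lambda,q):=\Delta_\lambda(q)$
and $R_{n+1}(\lambda,q):=\prod_{\zeta\in S_\lambda(q)}R_n(\lambda,\zeta)$.

\begin{lemma}\label{lem:key}
If $\Lambda$ is a small enough open ball centred at $\lambda_0$, then the
following hold for all $\lambda\in\Lambda$.
\begin{enumerate}
\item[(a)] For $q\in B$, the set $S_\lambda(q)$ has four points, and it equals
$f^{-1}(q)$ if $s\neq0$.
\item[(b)] $S_\lambda$ maps each of $A$ and $B\cap\{x=0\}$ into itself, and
$\Delta_\lambda^2=-16(cx+a)+O(s)$ on $S_\lambda(B)$.
\item[(c)] Every $R_n$ is holomorphic near $\Lambda\times B$. If $s=0$ and
$n\ge1$, then
\begin{equation}\label{eq:binomial}
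 R_n(\lambda,q)=4^{4^n}\bigl(a^{2^n}-c^{2^n}u\bigr)^{2^{n-1}}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the open bidisk of radii $(3,1)$ centred at the origin. Each point of
$\overline V$ has four preimages under $F_{\lambda_0}=(x^2,y^2+cx+a_0)$. They
satisfy $|x|\le\sqrt3$ and $|y|^2\le1+\sqrt3|c|+|a_0|$, so they lie in the
interior of $B$. Thus $F_{\lambda_0}(\partial B)$ is at positive distance from
$\overline V$. By Rouch\'e's theorem, if $\Lambda$ is small, each point of $V$
has exactly four preimages in $B$ under $F_\lambda$, none of them on
$\partial B$. We shrink $\Lambda$ so that $|s|M<1$ and
$e^{-\eps}\le|P|\le e^\eps$ on $B$. Then $(u,sv)\in V$ for all $(u,v)\in B$.
Since $f$ has degree $4$, this proves (a).

A solution of \eqref{eq:pre} satisfies $x^2=uP$ and $y^2=-(cx+a)+O(s)$, which
gives (b).

Above $\Lambda\times V$, the map
$(\lambda,\zeta)\mapsto(\lambda,F_\lambda(\zeta))$, $\zeta\in B$, is a branched
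covering of degree four. The product of a holomorphic function over the fibres
of a branched covering is holomorphic, so every $R_n$ is holomorphic by
induction. If $s=0$, then $S_\lambda(q)$ is given by $x^2=u$, $y^2=-(cx+a)$, and
\[
 R_1(\lambda,q)=\prod_{x^2=u}16(cx+a)=4^4(a^2-c^2u).
\]
Now \eqref{eq:binomial} follows by induction, since each root of $x^2=u$ occurs
twice in $S_\lambda(q)$ and $\prod_{x^2=u}(a^k-c^kx)=a^{2k}-c^{2k}u$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

In the coordinates $(x,y)$, fix a smooth probability measure $\Omega$ supported
in $A$ and invariant under the rotations $q\mapsto e^{i\theta}q$. Let $s\neq0$.
By Lemma \ref{lem:key}, the measures $\mu_n:=4^{-n}(f^n)^*\Omega$, $n\ge1$, are
supported in the compact set $f^{-1}(A)\subset A$, and hence so is their limit
$\mu$. Near $A$, our change of coordinates is biholomorphic, and in the new
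coordinates
\[
 \det Df=\frac{\Delta_\lambda}{s}\cdot\frac xP
        =\frac{\Delta_\lambda}{s}\cdot\frac{x\circ f}{x}.
\]
As $\mu$ is invariant, neither the change of coordinates nor the last factor
affects the integral of $\log|\det Df|$. Since $|s|^2=|Gt|$, we obtain
\begin{equation}\label{eq:E}
 E(t,g,h)=\ell(\lambda)-\frac12\log|G|,
 \qquad\text{where}\quad
 \ell(\lambda):=\int\log|\Delta_\lambda|\,d\mu .
\end{equation}
For $s=0$ we put $\ell(\lambda):=\log4+\frac12\log\max\{|c|,|a|\}$, so that the
first equality in \eqref{eq:E} still holds.

For $\lambda\in\Lambda$ and $n\ge1$, set
\[
 \varphi_n(\lambda,q):=4^{-n}\log|R_n(\lambda,q)|,
 \qquad
 \ell_n(\lambda):=\int\varphi_n(\lambda,\cdot)\,d\Omega .
\]
Thus $\varphi_n(\lambda,q)$ is the mean of $\log|\Delta_\lambda|$ over the $4^n$
points of $S_\lambda^n(q)$, and
$\ell_n(\lambda)=\int\log|\Delta_\lambda|\,d\mu_n$ if $s\neq0$.

\medskip\noindent
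{\bfseries The non-exceptional case.}
Suppose $|a_0|\neq|c|$, and take $\eps$ so small that $cx+a_0$ has no zero on
$A$. By Lemma \ref{lem:key}(b), after shrinking $\Lambda$ there is a constant
$C$ such that, for all $\lambda\in\Lambda$, we have $|a|\neq|c|$ and
$\bigl|\log|\Delta_\lambda|\bigr|\le C$ on $S_\lambda(A)$. Then
$|\varphi_n|\le C$ on $\Lambda\times A$. In particular $R_n$ has no zero there,
so the $\ell_n$ are pluriharmonic on $\Lambda$ and bounded by $C$.

They converge pointwise to $\ell$. For $s\neq0$ this follows from
\eqref{eq:mu}, because $\log|\Delta_\lambda|$ is continuous on $f^{-1}(A)$. For
$s=0$ it follows from \eqref{eq:binomial}, which gives
\[
 \varphi_n(\lambda,q)=\log4+2^{-n-1}\log\bigl|a^{2^n}-c^{2^n}u\bigr|
 \longrightarrow\log4+\frac12\log\max\{|c|,|a|\}
\]
uniformly on $A$. A pointwise limit of uniformly bounded pluriharmonic functions
is pluriharmonic, so $\ell$ is pluriharmonic on the whole ball $\Lambda$. By
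\eqref{eq:E} it is even in $s$. Hence it is the real part of a holomorphic
function even in $s$, that is, of a holomorphic function of $(t,g,h)$. This
proves (ii).

\medskip\noindent
{\bfseries The exceptional case.}
Suppose $|a_0|=|c|$. We show that $\ell(\lambda)\to\ell(\lambda_0)$ as
$\lambda\to\lambda_0$ with $s\neq0$. Since $f^*\mu=4\mu$, we have
$\ell(\lambda)=\int\varphi_n(\lambda,\cdot)\,d\mu\le\max_B\varphi_n(\lambda,\cdot)$.
The continuity of $R_n$ and \eqref{eq:binomial} then give
\[
 \limsup_{\lambda\to\lambda_0}\ell(\lambda)
 \le\max_B\varphi_n(\lambda_0,\cdot)=\ell(\lambda_0)+2^{-n-1}\log3 ,
\]
where $n$ is arbitrary.

For the lower bound we use the centre $0$ of $B$. By Lemma \ref{lem:key}(b), all
its iterated preimages lie on $\{x=0\}$ and satisfy
$\Delta_\lambda^2=-16a+O(s)$. As $a_0\neq0$, it follows that
\[
 \varphi_n(\lambda,0)=\log4+\frac12\log|a|+O(s)\qquad\text{uniformly in }n .
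\]
The function $\varphi_n(\lambda,\cdot)$ is plurisubharmonic near $B$ and
$\Omega$ is rotation invariant, so the submean inequality gives
$\ell_n(\lambda)\ge\varphi_n(\lambda,0)$. Since $\log|\Delta_\lambda|$ is upper
semicontinuous on $B$ and $\mu_n\to\mu$, we conclude that
\[
 \ell(\lambda)\ge\limsup_{n\to\infty}\ell_n(\lambda)
 \ge\log4+\frac12\log|a|+O(s).
\]
The right side tends to $\ell(\lambda_0)$, as required.

\medskip
In both cases, $E$ is continuous at $(0,g_0,h_0)$. Since $(g_0,h_0)$ is
arbitrary, this gives the locally uniform convergence in (i), and hence
$\alpha=1/2$. The bounds \eqref{eq:bounds} follow because
$\bigl||a|-|c|\bigr|\le\max\{|a|,|c|\}\le|a|+|c|$. \qed

\subsection*{A comparison with the original proof}
The proof in \cite{BO} has three main steps. It locates the support of $\mu$ by
contradiction, through a nested analysis of cases along sequences. It identifies
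the limit of the rescaled measures by counting components of preimages. It then
obtains harmonicity from the stability theorem \cite[Theorem 1.1]{BBD}. Here the
first step is an application of Rouch\'e's theorem to \eqref{eq:pre}. The other
two are not needed, because the approximations $\ell_n$ are already
pluriharmonic across $s=0$ and their limit there is read off from
\eqref{eq:binomial}.

\section{Proof of Theorem \ref{th:bif}}\label{sec:bif}

If $|H_0/G_0|\neq|c|$, then by Theorem \ref{th:main}(ii) a neighbourhood of
$(0,G_0,H_0)$ misses the bifurcation locus. If $|H_0/G_0|=|c|$, let $D$ be any
disk centred at $H_0$. By Theorem \ref{th:main}(i), as $t\to0$ the functions
$H\mapsto L(f_{t,G_0,H})-\frac12\log|t|^{-1}$ converge uniformly on $D$ to
$\frac12\log\max\{|H_0|,|H|\}$ plus a constant. This limit is not harmonic on
$D$. Hence the bifurcation locus meets $\{(t,G_0)\}\times D$ for all small
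$t\neq0$, which proves the theorem.

The Corollary follows, since the pull-back of a pluriharmonic function by the
holomorphic map $(t,G,H)\mapsto f_{t,G,H}$ is pluriharmonic. \qed

\section{Proof of Theorem \ref{th:indiv}}\label{sec:indiv}

We return to the non-exceptional case of Section \ref{sec:main}, with $s\neq0$,
and compute in the chart $(x,y)$. On $f^{-1}(A)$, both $|x|$ and $|y|$ are
bounded away from $0$, uniformly in $\lambda$ near $\lambda_0$. On this set,
therefore,
\[
 (Df)^{-1}=(DF_\lambda)^{-1}\begin{pmatrix}1&0\\0&s\end{pmatrix}
 =\frac1{2x}\begin{pmatrix}1&0\\-c/(2y)&0\end{pmatrix}+O(s).
\]
Let $\kappa$ be a uniform upper bound for $1+|c/(2y)|$ there, and let
$\cC:=\{(\xi,\eta):|\eta|\le\kappa|\xi|\}$. After shrinking $\Lambda$, the
matrix above maps $\cC$ into itself and multiplies the first coordinate of each
vector of $\cC$ by a factor of modulus between $e^{-2\eps}/2$ and $e^{2\eps}/2$.

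Let $m_n$ be the upper left entry of $(Df^n)^{-1}$. On $f^{-n}(A)$ we have
\begin{equation}\label{eq:entry}
 \Bigl|\frac1n\log|m_n|+\log2\Bigr|\le2\eps
 \qquad\text{and}\qquad
 |m_n|\le\|(Df^n)^{-1}\|\le C'|m_n|,
\end{equation}
where $C'$ depends only on $\kappa$. The first estimate comes from following the
vector $(1,0)$. For the second, the image of $(1,\eta)$ has non-zero first
coordinate whenever $|\eta|\le1$, so the upper right entry has modulus at most
$|m_n|$. The images of the basis vectors $(1,0)$ and $(1,1)$ lie in $\cC$, so
their norms are at most $2(1+\kappa)|m_n|$.

By Oseledec's theorem,
$\chi_2(f)=-\lim_n\frac1n\int\log\|(Df^n)^{-1}\|\,d\mu$. With \eqref{eq:entry}
and \eqref{eq:mu}, this becomes
\[
 \chi_2(f)=\lim_{n\to\infty}\ \lim_{k\to\infty}
 \Bigl(-\frac1n\int\log|m_n|\,d\mu_k\Bigr).
\]
For $q\in A$, the points of $f^{-k}(q)$ are simple, so locally they depend
holomorphically on $\lambda$. For $k\ge n$, the expression in parentheses is
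thus pluriharmonic on $\Lambda\setminus\{s=0\}$, and it is within $2\eps$ of
$\log2$. Both properties pass to the two limits. Hence $t\mapsto\chi_2(f_t)$ is
bounded and harmonic on a punctured disk, and so extends harmonically to $t=0$.
Its value there is $\log2$, because $\eps$ can be taken arbitrarily small. The
assertion on $\chi_1=L-\chi_2$ now follows from Theorem \ref{th:main}(ii). \qed

\end{document}
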